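\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathscr U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{The optimal H\"older exponent for non-coercive Hamilton--Jacobi equations associated to control systems}
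\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal H\"older exponent for first order Hamilton--Jacobi equations whose Hamiltonian has growth of order $q>1$ only in the controlled directions of a linear system satisfying the Kalman rank condition. Griffin-Pickering and M\'esz\'aros proved H\"older continuity in this setting, with an exponent depending on the size of the solution. The optimal exponent is the smaller of two numbers: the scaling exponent of the $L^p$ source term, and the critical exponent of a one-dimensional reverse H\"older inequality tested against polynomials. For $q=2$ the latter is the root of an explicit algebraic equation, and we also decide the endpoint. We show that the natural extension of this formula to all $q$ is false, and that the known range of $p$ cannot be enlarged. The regularity estimates also hold for nonlinear, time dependent drifts with a chain structure.
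\end{abstract}

\section{Introduction}

A bounded viscosity solution of a first order Hamilton--Jacobi (HJ) equation is H\"older continuous as soon as the Hamiltonian is comparable to a superlinear power of the gradient, however rough its dependence on time and space \cite{Car,CC,CS}. Griffin-Pickering and M\'esz\'aros \cite{GM} recently showed that growth in every direction is not needed. They studied
\begin{equation}\label{eq:HJ}
\partial_tu+\langle B(t,x),\nabla_xu\rangle+H(t,x,\nabla_xu)=f,\qquad
\frac{\lambda^q}{q}|P_0\xi|^q\le H(t,x,\xi)\le\frac{\Lambda^q}{q}|P_0\xi|^q,
\end{equation}
where $P_0$ is an orthogonal projection, $B(t,x)=Ax$, and $(A,P_0)$ satisfies the Kalman rank condition. The basic example is the kinetic drift $v\cdot\nabla_x$, with a Hamiltonian coercive in $\nabla_vu$ alone. Their main result \cite[Theorem 1.5]{GM} is an anisotropic H\"older estimate, valid when $f$ is bounded below and belongs to $L^p$ for $p$ above an explicit threshold.

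The exponent in \cite{GM} comes from an improvement of oscillation. It is not explicit, and it depends on $\|u\|_{L^\infty}$. This leaves the following question: \emph{what is the best H\"older exponent for \eqref{eq:HJ}, and on what does it depend?} We answer it here, under the following standing assumptions.

\begin{hyp}\label{hyp}
\begin{enumerate}[(i)]
\item $q>1$ and $0<\lambda\le\Lambda$. We write $q'=q/(q-1)$ and $L=\Lambda/\lambda$.
\item $\R^N=E_0\oplus\dots\oplus E_\kappa$ is an orthogonal decomposition, with $\kappa\ge0$, $n_j=\dim E_j\ge1$ and projections $P_j$.
\item $B\in C^2(\R\times\R^N;\R^N)$ and $D_xB$ is bounded. At every point, $P_i(D_xB)P_j=0$ for $i>j+1$, and $P_{j+1}D_xB$ maps $E_j$ onto $E_{j+1}$ for $j<\kappa$.
\end{enumerate}
\end{hyp}

\begin{remark}[On the assumptions]
We call $B$ \emph{linear} if $B(t,x)=Ax$. Every pair $(A,P_0)$ satisfying the Kalman condition is covered: define the $E_j$ by $E_0\oplus\dots\oplus E_j=\sum_{i\le j}\operatorname{Im}(A^iP_0)$, as in \cite{GM}. Nonlinear examples include relativistic transport, $(1+|v|^2)^{-1/2}v\cdot\nabla_x$. Condition (iii) forces $n_0\ge\dots\ge n_\kappa$. It cannot be replaced by the Kalman condition for $(D_xB,P_0)$ at every point; see Remark~\ref{rem:chain}.
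\end{remark}

\subsection*{Description of the main results.}

Set
\[
p_c:=\frac Nq+1+\sum_{j=1}^\kappa jn_j,\qquad
\alpha_p:=\frac{p-p_c}{p+N/q'}\quad(\alpha_\infty:=1),\qquad
\gamma_\alpha:=\frac1q+\frac\alpha{q'}.
\]
We measure regularity with the anisotropic modulus of \cite{GM},
\[
\omega_\alpha(t,x):=|t|^\alpha+\sum_{j=0}^\kappa|P_jx|^{\alpha/(\gamma_\alpha+j)}.
\]
Let $\Phi_{s,t}$ be the flow of $B$ from time $t$ to time $s$. For linear $B$ it is $e^{-(t-s)A}$.

\begin{defn}[Admissible exponents]
Let $\U\subset\R\times\R^N$ be open and bounded, and let $M>0$. The class $\cS_p(\U,M)$ consists of the $u\in C(\U)$ with $|u|\le M$ that satisfy
\begin{align}
\partial_tu+\langle B,\nabla_xu\rangle+\tfrac{\Lambda^q}{q}|P_0\nabla_xu|^q&\ge-M,\label{eq:super}\\
\partial_tu+\langle B,\nabla_xu\rangle+\tfrac{\lambda^q}{q}|P_0\nabla_xu|^q&\le f\label{eq:sub}
\end{align}
for some $f\ge0$ with $\|f\|_{L^p(\U)}\le M$. Both inequalities are meant in the viscosity sense, except that for discontinuous $f$ we read \eqref{eq:sub} in distributions, with $P_0\nabla_xu\in L^q_{\rm loc}$.

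An exponent $\alpha\in(0,1]$ is \emph{admissible} if for all $\U$, $M$ and compact $K\subset\U$ there is $C$ such that every $u\in\cS_p(\U,M)$ satisfies
\begin{equation}\label{eq:holder}
|u(s,y)-u(t,x)|\le C\,\omega_\alpha\big(t-s,\,y-\Phi_{s,t}(x)\big),\qquad (s,y),(t,x)\in K,\ s\le t.
\end{equation}
\end{defn}

Note that an admissible exponent must serve for all $M$ at once. The second number that enters our results is defined by a problem in one variable.

\begin{defn}[The critical exponent]\label{def:star}
Let $\cP$ be the space of polynomials $\pi(s)=\sum_{j=0}^\kappa s^jv_j$ with $v_j\in\R^{n_j}\times\{0\}\subset\R^{n_0}$. For $\beta$ with values in $\R^{n_0}$, put
\[
\|\beta\|_r:=\|\beta\|_{L^{q'}(0,r)},\qquad
[\beta]_r:=\sup\Big\{\int_0^r\langle\beta,\pi\rangle\dd s:\ \pi\in\cP,\ \|\pi\|_{L^q(0,r)}\le1\Big\}.
\]
H\"older's inequality gives $[\beta]_r\le\|\beta\|_r$. Let $\cR_L$ be the set of $\beta\in L^{q'}(0,1)$ satisfying the reverse inequality $\|\beta\|_r\le L[\beta]_r$ for all $r\in(0,1]$, and define
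\[
\alpha_*:=\sup\big\{\alpha\in[0,1]:\ \|\beta\|_r^{q'}=O(r^\alpha)\text{ as }r\to0,\text{ for every }\beta\in\cR_L\big\}.
\]
\end{defn}

Thus $\alpha_*$ depends only on $q$, on the ratio $\Lambda/\lambda$ and on $n_0,\dots,n_\kappa$. Our main theorem says that the optimal exponent is $\min\{\alpha_*,\alpha_p\}$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{hyp} hold.
\begin{enumerate}[(i)]
\item If $p_c<p\le\infty$, every $\alpha\in(0,\alpha_*)$ with $\alpha\le\alpha_p$ is admissible.
\item If $p_c<p\le\infty$ and $B$ is linear, no $\alpha>\min\{\alpha_*,\alpha_p\}$ is admissible.
\item If $1\le p\le p_c$ and $B$ is linear, then $\cS_p(\U,1)$ is not equicontinuous at the origin, for any sufficiently small neighbourhood $\U$ of the origin.
\end{enumerate}
\end{thm}

The second theorem evaluates $\alpha_*$ and treats the endpoint.

\begin{thm}\label{thm:value}
We have $cL^{-q'}\le\alpha_*\le L^{-q'}$, with $c>0$ independent of $L$, and $\alpha_*\to1$ as $L\to1$. Moreover:
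\begin{enumerate}[(i)]
\item if $q=2$, then $\alpha_*$ is the unique root in $(0,1]$ of
\begin{equation}\label{eq:root}
\prod_{j=0}^\kappa\frac{2j+1-\alpha}{2j+1+\alpha}=\sqrt{1-\frac{\lambda^2}{\Lambda^2}}\,;
\end{equation}
\item if $\kappa=0$, then $\alpha_*$ is the unique root $a_0(L)\in(0,1]$ of $\gamma_\alpha^{q'}=L^{q'}\alpha$;
\item if $\lambda=\Lambda$, then $\alpha_*=1$.
\end{enumerate}
In each of these three cases, for $p>p_c$, the exponent $\min\{\alpha_*,\alpha_p\}$ is admissible if $\alpha_*\ne\alpha_p$. It is not admissible if $\alpha_*=\alpha_p$ and $B$ is linear.
\end{thm}

For the quadratic kinetic equation ($q=2$, $\kappa=1$), equation \eqref{eq:root} gives
\[
\alpha_*=2\mu-\sqrt{4\mu^2-3},\qquad \mu=\big(L+\sqrt{L^2-1}\big)^2.
\]
If $L>1$ and the source is bounded, solutions therefore have exponent $\alpha_*$ along the free flow, $2\alpha_*/(1+\alpha_*)$ in velocity and $2\alpha_*/(3+\alpha_*)$ in position.

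\begin{cor}\label{cor}
Let $p_c<p<\infty$ and $H(t,x,\xi)=h(t,x)|P_0\xi|^q$, with $h$ continuous and positive in $\U$. Let $f\in C(\U)$ satisfy $f\ge-M$ and $\|f_+\|_{L^p}\le M$. Then the viscosity solutions of \eqref{eq:HJ} with $|u|\le M$ satisfy \eqref{eq:holder} with $\alpha=\alpha_p$, uniformly in $u$ and $f$.
\end{cor}

In cases (i)--(iii) of Theorem~\ref{thm:value}, $\alpha_*$ is the least $\alpha$ for which $\cR_L$ contains a power $s^{(\alpha-1)/q'}v$ with $v\neq0$. One would expect this to give a formula for all $q$ and $\kappa$. It does not.

\begin{prop}\label{prop:lac}
There exist $\kappa$, $q$ and $L$ such that, for all $n_0\ge\dots\ge n_\kappa\ge 1$,
\[
\alpha_*<\inf\big\{\alpha\in(0,1]:\ s^{(\alpha-1)/q'}v\in\cR_L\text{ for some }v\ne0\big\}.
\]
\end{prop}

\begin{remark}
For linear $B$, these results decide the admissibility of every exponent but one. We do not know whether $\alpha=\alpha_*\le\alpha_p$ is admissible when $q\ne2$, $\kappa\ge1$ and $\lambda<\Lambda$. In that range we also have no closed formula for $\alpha_*$.
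\end{remark}

\subsection*{The strategy of the proofs.}

{\it Step 1. A reverse H\"older inequality with the exact constant.} We follow the scheme that Cardaliaguet \cite{Car} and Cannarsa--Cardaliaguet \cite{CC} devised for coercive equations. By \eqref{eq:super}, each point is the end of a trajectory along which $u$ grows by at least the control cost. By \eqref{eq:sub}, this growth is at most the cost of any competitor with the same endpoints. At small scales, having the same endpoints means having the same moments against $\cP$. Hence the control lies in $\cR_L$ up to lower order errors. The source term is handled by averaging over competitors built from independent random displacements, one for each dyadic time scale.

\medskip
{\it Step 2. Decay of the control cost.} A compactness argument shows that the errors do not affect decay rates below $\alpha_*$. For $q=2$, a cascade of $\kappa+1$ Hardy operators produces an explicit monotone quantity, which gives \eqref{eq:root} and the endpoint. Decay of the cost then implies \eqref{eq:holder} with no loss in the exponent.

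\medskip
{\it Step 3. Optimality.} Given a slowly decaying control, we lower the running cost along its trajectory. The value function is then no more regular than the control allows.

\subsection*{Literature related to the results.}

The modulus $\omega_\alpha$, the threshold $p_c$ and the dilations used below are from \cite{GM}, which builds on the geometry of Kolmogorov operators \cite{LP}. The number $\alpha_p$ occurs in \cite[Lemma 3.5]{GM} as one of two restrictions on the exponent. Drifts as in Assumption~\ref{hyp}(iii) are familiar from degenerate diffusions \cite{DM}.

For coercive equations with bounded source, the proof of \cite[Lemma 3.1]{CC}, which uses a technique of \cite{DS}, already reaches every $\alpha<a_0(L)$. That paper also gives counterexamples to higher regularity. We therefore claim no novelty for the value in Theorem~\ref{thm:value}(ii). Running costs that favour one curve are used for examples in \cite{CC} and \cite[Section 6]{CPT}. Unbounded sources were treated in \cite{CS}, with an unspecified exponent. Averaging over a family of paths goes back to \cite{CG,CPT}; in \cite{GM} it is carried out with the curved trajectories of \cite{ADGLMR}. For equations with a non-degenerate diffusion, where the scaling is different, sharp results are in \cite{Cir,KZ}.

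The algebra behind \eqref{eq:root} has classical roots: the identity minus the Hardy operator is a shift \cite{BHS}, and M\"untz spaces correspond to Blaschke products, see \cite{FL}.

\medskip
Section~\ref{sec:prop} studies the control system and compares solutions along its trajectories. Section~\ref{sec:holder} proves the regularity statements and computes $\alpha_*$. Section~\ref{sec:opt} contains the counterexamples.

\section{Properties of the Control System and of Solutions}\label{sec:prop}

A \emph{control} is a function $\beta\in L^{q'}(0,r;E_0)$. Its \emph{trajectory} from the base point $(t,x)$ runs backwards in time:
\begin{equation}\label{eq:ode}
\dot\eta^\beta(s)=-B(t-s,\eta^\beta(s))+\beta(s),\qquad \eta^\beta(0)=x.
\end{equation}
If $(t,x)$ and $\|\beta\|_r$ stay bounded and $s\le r\le1$, then $|\eta^\beta(s)-x|\le Cs^{1/q}$. Weak convergence of controls implies uniform convergence of trajectories. Constants may depend on the data in Assumption~\ref{hyp} and on $p,\alpha,K,\U,M$, but never on $u$.

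\subsection{Geometric Setup}

Define the dilations and the principal part at the base point by
\[
\Sigma_r:=\sum_{j=0}^\kappa r^{j+1/q}P_j,\qquad A_0:=\sum_{j<\kappa}P_{j+1}D_xB(t,x)P_j.
\]
Then $\det\Sigma_r=r^{p_c-1}$. For $\zeta\in\R^N$, $c\in L^{q'}(0,1;E_0)$ and $\tau\in[0,1]$, let
\[
Y^0_\tau(\zeta,c):=e^{-\tau A_0}\Big(\zeta+\int_0^\tau e^{sA_0}c(s)\dd s\Big),\qquad \sG c:=Y_1^0(0,c).
\]
For $\xi\in\R^N$ we have
\[
\langle e^{A_0}\sG c,\xi\rangle=\int_0^1\langle c,\pi_\xi\rangle\dd s,\qquad \pi_\xi(s)=\sum_{j=0}^\kappa\frac{s^j}{j!}(A_0^\top)^jP_j\xi.
\]
Since $A_0^\top$ maps $E_{j+1}$ injectively into $E_j$, the subspaces $(A_0^\top)^jE_j\subset E_0$ decrease with $j$ and have dimensions $n_j$. We identify $E_0$ with $\R^{n_0}$ by an orthonormal basis adapted to them. Then $\xi\mapsto\pi_\xi$ is a bijection onto $\cP$.

It follows that $\sG c=0$ if and only if $c$ annihilates $\cP$, and that $\sG$ is onto. The right inverse $\sH=\sG^*(\sG\sG^*)^{-1}$, formed with the $L^2$ adjoint, takes values in $\cP$ and depends continuously on the base point.

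\subsection{Optimal Controls}

Fix a reference control $\beta$ on $(0,r)$. Given $(\zeta,c)$, let $\tilde\eta$ solve the equation in \eqref{eq:ode} with initial point $x+\Sigma_r\zeta$ and control $\beta(s)+r^{-1/q'}c(s/r)$. The added control has norm $\|c\|_1$ in $L^{q'}(0,r)$. Put
\[
Y_\tau(\zeta,c):=\Sigma_r^{-1}(\tilde\eta-\eta^\beta)(r\tau),\qquad
d_r(\beta):=\inf\big\{\|\tilde\beta\|_r:\ \eta^{\tilde\beta}(r)=\eta^\beta(r)\big\}.
\]
Let $\epsilon_r=r$ if $B$ is linear, and $\epsilon_r=r^{1/q}$ otherwise.

\begin{lemma}\label{lem:control}
Let $K\subset\R\times\R^N$ be compact and $\Theta\ge1$. There are $r_1,\rho\in(0,1)$ and $C$ such that the following holds for $(t,x)\in K$, $r\le r_1$ and $\|\beta\|_r\le\Theta$.
\begin{enumerate}[(i)]
\item On $\{|\zeta|\le1,\ \|c\|_1\le2\Theta\}$, the map $Y_\tau-Y_\tau^0$ is $C\epsilon_r$-Lipschitz and vanishes at the origin.
\item For $|\zeta^-|,|\zeta^+|\le\rho$ there is $c=c(\zeta^-,\zeta^+)$ with $\|c\|_1\le1$ and $Y_1(\zeta^-,c)=\zeta^+$. The map $c(\zeta^-,\zeta^+)-\sH(\zeta^+-e^{-A_0}\zeta^-)$ is $C\epsilon_r$-Lipschitz and vanishes at the origin. In particular $\|c\|_1\le C(|\zeta^-|+|\zeta^+|)$.
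\item $|d_r(\beta)-[\beta]_r|\le C\epsilon_r\|\beta\|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All the trajectories involved stay within $Cr^{1/q}$ of $x$. The difference of two of them solves a linear equation whose matrix $\tilde A(s)$ is an average of $D_xB$ over a segment. By Assumption~\ref{hyp}(iii),
\[
r\Sigma_r^{-1}\tilde A\Sigma_r=\sum_{i\le j+1}r^{1+j-i}P_i\tilde AP_j=A_0+O(\epsilon_r).
\]
So $X(\tau)=Y_\tau(\zeta_1,c_1)-Y_\tau(\zeta_2,c_2)$ satisfies $X'=-(A_0+O(\epsilon_r))X+c_1-c_2$ and $X(0)=\zeta_1-\zeta_2$. Gronwall's lemma gives (i).

(ii) We look for $c=\sH\xi$. The equation becomes
\[
\xi=\zeta^+-e^{-A_0}\zeta^--(Y_1-Y_1^0)(\zeta^-,\sH\xi).
\]
For small $\rho$ and $r_1$, the right-hand side is a contraction of the ball $|\xi|\le1/\|\sH\|$. The fixed point is Lipschitz in $(\zeta^-,\zeta^+)$ and vanishes at the origin. By (i), the last term is then $C\epsilon_r$-Lipschitz.

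(iii) By the Hahn--Banach theorem there is $\beta^*$ such that $\|\beta^*\|_r=[\beta]_r$ and $\beta^*-\beta$ annihilates $\cP$. The space $\cP$ is invariant under dilations, so the rescaling $c$ of $\beta^*-\beta$ satisfies $\sG c=0$. By (i), $|Y_1(0,c)|\le C\epsilon_r\|\beta\|_r$. We correct the endpoint by (ii), with reference control $\beta^*$, and obtain $d_r(\beta)\le[\beta]_r+C\epsilon_r\|\beta\|_r$.

Conversely, let $\tilde\beta$ have the same endpoint as $\beta$, with $\|\tilde\beta\|_r\le\|\beta\|_r$, and let $c$ be the rescaling of $\tilde\beta-\beta$. Then $Y_1(0,c)=0$, so $|\sG c|\le C\epsilon_r\|\beta\|_r$. Since $c-\sH\sG c$ annihilates $\cP$, we get $[\tilde\beta-\beta]_r\le C\epsilon_r\|\beta\|_r$. Hence $[\beta]_r\le\|\tilde\beta\|_r+C\epsilon_r\|\beta\|_r$.
\end{proof}

\subsection{Viscosity Solutions along Trajectories}

The following optimality principles are of a standard kind, cf.\ \cite{BCD,CC}. We need them locally and with exact constants, so we include a proof. It uses the proximal aiming method of \cite{CLSW}.

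\begin{lemma}\label{lem:dpp}
Let $u\in\cS_p(\U,M)$ and let $K\subset\U$ be compact.
\begin{enumerate}[(i)]
\item There are $\Theta\ge1$ and $r_0\in(0,1)$, independent of $u$, with the following property. For each $(t,x)\in K$ there is a control $\beta$ with $\|\beta\|_{r_0}\le\Theta$, whose trajectory stays in $\U$, such that
\begin{equation}\label{eq:char}
u(t,x)-u(t-r,\eta^\beta(r))\ge\frac{\|\beta\|_r^{q'}}{q'\Lambda^{q'}}-Mr,\qquad 0\le r\le r_0.
\end{equation}
\item If $f$ is continuous, every trajectory that stays in $\U$ satisfies
\begin{equation}\label{eq:subopt}
u(t,x)-u(t-r,\eta^\beta(r))\le\frac{\|\beta\|_r^{q'}}{q'\lambda^{q'}}+\int_0^rf(t-s,\eta^\beta(s))\dd s.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z$ for points of $\R^{1+N}$ and $\mathbf B=(1,B)$, and regard $E_0$ as a subspace of $\R^{1+N}$. The path $z(s)=(t-s,\eta^\beta(s))$ solves $\dot z=-\mathbf B(z)+\beta$. Take compact sets $K',K''\subset\U$, with $K'$ a neighbourhood of $K$ and $K''$ a neighbourhood of $K'$.

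(i) Let $u_\e(z)=\min_{z'\in K''}\{u(z')+|z-z'|^2/(2\e)\}$. For $z\in K'$ choose a minimiser $z'$ and set $\xi=(z-z')/\e$. Uniform continuity of $u$ on $K''$ gives $|z-z'|^2/\e=o(1)$ uniformly as $\e\to0$. For small $\e$, the point $z'$ is thus interior to $K''$, and $\xi$ is a subgradient of $u$ at $z'$. Since $|\mathbf B(z)-\mathbf B(z')||\xi|=o(1)$, inequality \eqref{eq:super} yields
\[
\langle\mathbf B(z),\xi\rangle+\tfrac{\Lambda^q}q|P_0\xi|^q\ge-M-o(1).
\]
Choose $b\in E_0$ with $\langle b,\xi\rangle+|b|^{q'}/(q'\Lambda^{q'})=-\frac{\Lambda^q}q|P_0\xi|^q$. Then $|b|\le C_\e$. For all $w$ we have $u_\e(z+w)\le u_\e(z)+\langle\xi,w\rangle+|w|^2/(2\e)$. So following the constant control $b$ from $z$ for a time $h$ changes $u_\e$ by at most
\[
h\Big(M+o(1)-\frac{|b|^{q'}}{q'\Lambda^{q'}}\Big)+C_\e h^2.
\]
Iterate from $(t,x)$, with steps so short that $C_\e h\le\e$. This gives a control for which \eqref{eq:char} holds with $u_\e$ in place of $u$ and $M+o(1)$ in place of $M$, as long as the trajectory stays in $K'$.

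As $|u_\e|\le M$ on $K'$, this inequality bounds the norm of the control by some $\Theta=\Theta(q,\Lambda,M)$ for $r\le1$. The trajectory therefore stays in $K'$ up to a time $r_0$ independent of $u$ and $\e$. A weak limit of these controls as $\e\to0$ satisfies \eqref{eq:char}.

(ii) Let $K$ contain the trajectory, and use the sup-convolution $u^\e$, which is locally Lipschitz. If $z'$ is a maximiser for $z=z(s)$, then $\xi=(z'-z)/\e$ is a supergradient of $u$ at $z'$ and a subgradient of $u^\e$ at $z$. By \eqref{eq:sub} and Young's inequality, for almost every $s$,
\[
\frac{\mathrm d}{\mathrm ds}u^\e(z(s))\ge\langle\xi,\beta-\mathbf B(z)\rangle\ge-\frac{|\beta|^{q'}}{q'\lambda^{q'}}-f(z)-o(1).
\]
Integrate and let $\e\to0$.
\end{proof}

\subsection{Random Trajectories}

We now remove the source term from \eqref{eq:subopt}, keeping the constant in front of the control cost.

\begin{prop}\label{prop:two}
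Let $p>p_c$, let $K\subset\U$ be compact and let $\Theta\ge1$. There are $r_2>0$ and $C$ such that, for $u\in\cS_p(\U,M)$, $(t,x)\in K$, $r\le r_2$ and $\|\beta\|_r\le\Theta$,
\[
u(t,x)-u(t-r,\eta^\beta(r))\le\frac1{q'\lambda^{q'}}\big(\|\beta\|_r+Cr^{\alpha_p/q'}\big)^{q'}.
\]
\end{prop}

\begin{proof}
The proof uses only \eqref{eq:sub}, and we may assume that $f$ is continuous. Indeed, let $\chi_\e$ be a standard mollifier. Since $u$ is continuous and $B$ is $C^1$, the commutator $\langle B,\nabla_x(u*\chi_\e)\rangle-\langle B,\nabla_xu\rangle*\chi_\e$ tends to zero locally uniformly. By Jensen's inequality, a distributional subsolution thus gives classical subsolutions $u*\chi_\e$ with source $f*\chi_\e+o(1)$, and the estimate passes to the limit. The case $p=\infty$ now follows from \eqref{eq:subopt}, so let $p<\infty$.

\smallskip
\noindent{\bf Construction.} Split $(0,r)$ into consecutive intervals $I_k=[s_k,s_{k+1}]$, $k\in\mathbb Z$, of lengths $\ell_k=2^{-|k|}r/3$. On $I_k$ we use Lemma~\ref{lem:control} with base point $(t-s_k,\eta^\beta(s_k))$ and reference control $\beta(s_k+\cdot)$. Let $T_k$ be the corresponding matrix $e^{-A_0}$, and write $S_k=\Sigma_{\ell_k}$. The matrices $S_k^{-1}S_{k\pm1}$ are uniformly bounded.

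Put $\sigma=r^{\alpha_p/q'}$ and $\sigma_k=c_1\sigma/(1+k^2)$. Let $Z_k$ be independent random vectors, with $Z_k$ uniform in the ball of radius $\sigma_k$ about $0\in\R^N$. Set
\[
\zeta_k^-=Z_k+S_k^{-1}S_{k-1}T_{k-1}Z_{k-1},\qquad \zeta_k^+=T_kZ_k+S_k^{-1}S_{k+1}Z_{k+1}.
\]
Fix the constant $c_1$ so that $|\zeta_k^\pm|\le\rho$. On $I_k$, take the perturbed trajectory given by Lemma~\ref{lem:control}(ii) for $(\zeta_k^-,\zeta_k^+)$.

These pieces match, because $S_k\zeta_k^+=S_{k+1}\zeta_{k+1}^-$. Their distance from $\eta^\beta$ tends to zero as $|k|\to\infty$. Together they form a trajectory $\tilde\eta$ from $(t,x)$ with $\tilde\eta(r)=\eta^\beta(r)$. Its control satisfies $\|\tilde\beta-\beta\|_r\le C\sum_k\sigma_k\le C\sigma$. For small $r_2$ it stays in a fixed compact subset of $\U$.

\smallskip
\noindent{\bf Density bound.} Fix $s=s_k+\tau\ell_k\in I_k$, and condition on all $Z_i$ with $i\ne k$. The vector $\zeta_k^+-T_k\zeta_k^-$ does not involve $Z_k$. By Lemma~\ref{lem:control}(i) and (ii), the map
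\[
Z_k\longmapsto S_k^{-1}(\tilde\eta-\eta^\beta)(s)=Y_\tau\big(\zeta_k^-,c(\zeta_k^-,\zeta_k^+)\big)
\]
therefore differs from $e^{-\tau A_0}Z_k$ by a $C\epsilon_r$-Lipschitz map. For small $r_2$ it is injective, with a uniformly Lipschitz inverse. So $\tilde\eta(s)$ has a density bounded by $C\sigma_k^{-N}\ell_k^{1-p_c}$, and
\[
\mathbb E f(t-s,\tilde\eta(s))\le C\big(\sigma_k^{-N}\ell_k^{1-p_c}\big)^{1/p}\|f(t-s,\cdot)\|_{L^p}.
\]
By H\"older's inequality in $s$, and since $p>p_c$,
\[
\mathbb E\int_0^rf(t-s,\tilde\eta(s))\dd s\le CM\sum_k\ell_k^{1-p_c/p}\sigma_k^{-N/p}\le Cr^{1-p_c/p}\sigma^{-N/p}=Cr^{\alpha_p}.
\]
Apply \eqref{eq:subopt} to $\tilde\eta$, take expectations and use $X^{q'}+Y^{q'}\le(X+Y)^{q'}$.
\end{proof}

\section{H\"older Regularity}\label{sec:holder}

\subsection{Reverse H\"older Inequalities}

Let $r_0,a\in(0,1]$ and $M_1\ge1$. We consider controls with $\|\beta\|_{r_0}\le M_1$ and
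\begin{equation}\label{eq:RH}
\|\beta\|_r\le L[\beta]_r+M_1r^{1/q}\|\beta\|_r+M_1r^{a/q'},\qquad 0<r\le r_0.
\end{equation}

\begin{prop}\label{prop:decay}
Suppose that either
\begin{enumerate}[(i)]
\item $0<\alpha<\alpha_*$ and $\alpha\le a$; or
\item $\alpha=\alpha_*<a$, and $q=2$ or $\kappa=0$.
\end{enumerate}
Then every such control satisfies
\begin{equation}\label{eq:decay}
\|\beta\|_r\le Cr^{\alpha/q'},\qquad 0<r\le r_0,
\end{equation}
with $C$ independent of $\beta$.
\end{prop}

We prove the two cases in turn, and compute $\alpha_*$ along the way.

\subsubsection{A Dichotomy}

\begin{lemma}\label{lem:dich}
For each $\alpha\in(0,1]$, at least one of the following holds.
\begin{enumerate}[(a)]
\item Some $\beta\in\cR_L$ satisfies $\inf_{0<r\le1}r^{-\alpha/q'}\|\beta\|_r>0$.
\item There is $L'>L$ such that, for all $r_0$ and $M_1$, inequality \eqref{eq:RH} with $a=\alpha$ and $L'$ in place of $L$ implies \eqref{eq:decay}.
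\end{enumerate}
In particular, (b) holds if $\alpha<\alpha_*$, and (a) holds if $\alpha>\alpha_*$.
\end{lemma}

\begin{proof}
Suppose that (a) fails. We claim that, for some $\delta\in(0,1)$, no control satisfies
\begin{equation}\label{eq:bad}
\|\beta\|_1=1,\qquad r^{\alpha/q'}\le\|\beta\|_r\le L[\beta]_r+\delta\quad\text{for all }r\in[\delta,1].
\end{equation}
Otherwise, take such controls $\beta_k$ with $\delta=1/k$, and a subsequence converging weakly to $\beta$. Since $\cP$ has finite dimension, $[\beta_k]_r\to[\beta]_r$ for each $r$. Hence $\|\beta\|_r\le L[\beta]_r$ and $r^{\alpha/q'}\le L[\beta]_r\le L\|\beta\|_r$. This is (a), so the claim holds.

Let $L'=L+\delta/3$, let $\beta$ be as in (b), and put $\phi(r)=r^{-\alpha/q'}\|\beta\|_r$. Choose $\bar r\le r_0$ with $M_1\bar r^{1/q}\le\delta/3$, and set $M_2=\max\{M_1\bar r^{-\alpha/q'},3M_1/\delta\}$. Then $\phi\le M_2$ on $[\bar r,r_0]$. Given $r<\bar r$, let $h$ be the smallest point of $[r,\bar r]$ with $\phi(h)\le M_2$.

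Suppose that $\delta h\ge r$. Then $\phi(h)=M_2$ and $\phi\ge M_2$ on $[\delta h,h]$. The rescaled control $h^{1/q'}\beta(h\,\cdot)/\|\beta\|_h$ satisfies \eqref{eq:bad}, because each of the three error terms is at most $\delta/3$. This is impossible, so $h<r/\delta$. Therefore $\|\beta\|_r\le\|\beta\|_h\le M_2(r/\delta)^{\alpha/q'}$, which proves (b).

Finally, by Definition~\ref{def:star}, (a) implies $\alpha_*\le\alpha$ and (b) implies $\alpha_*\ge\alpha$.
\end{proof}

This proves Proposition~\ref{prop:decay}(i). It also shows that the non-increasing function $L\mapsto\alpha_*$ is continuous from the right.

\subsubsection{Monotonicity Formulae}

The function $\gamma_\alpha^{q'}/\alpha$ has logarithmic derivative $1/\gamma_\alpha-1/\alpha$, so it decreases strictly from $\infty$ to $1$ on $(0,1]$. Thus $a_0(L)$ is well defined, and $(qL)^{-q'}\le a_0(L)\le L^{-q'}$. Likewise, the product in \eqref{eq:root} decreases strictly from $1$ to $0$. Let
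\[
C_0:=\sup_{\pi\in\cP\setminus\{0\}}\frac{\|\pi\|_{L^\infty(0,1)}}{\|\pi\|_{L^q(0,1)}}\ge1,\qquad \cE(r):=\|\beta\|_r^{q'}.
\]
Note that $C_0=1$ when $\kappa=0$.

\begin{lemma}\label{lem:mono}
Suppose that either
\begin{enumerate}[(i)]
\item $C_0L>1$ and $\alpha=a_0(C_0L)$; or
\item $q=2$, $L>1$ and $\alpha$ is the root of \eqref{eq:root}.
\end{enumerate}
Then for each control $\beta$ there is a locally absolutely continuous function $W$ such that
\begin{equation}\label{eq:mono}
C^{-1}\cE\le W\le C\cE,\qquad rW'-\alpha W\ge L^{q'}[\beta]_r^{q'}-\cE\quad\text{a.e.},
\end{equation}
with $C$ independent of $\beta$.
\end{lemma}

\begin{proof}
(i) Write $\gamma=\gamma_\alpha<1$, $m(r)=r^{-1}\int_0^r|\beta|\dd s$ and $Z=rm^{q'}$. Then $Z\le\cE$ and $[\beta]_r^{q'}\le C_0^{q'}Z$. The function $V=\cE-\gamma^{q'-1}Z$ is comparable to $\cE$. By Young's inequality,
\[
V'=|\beta|^{q'}-q'|\beta|(\gamma m)^{q'-1}+(q'-1)\gamma^{q'-1}m^{q'}\ge(q'-1)(1-\gamma)\gamma^{q'-1}m^{q'}.
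\]
Since $(q'-1)(1-\gamma)+\alpha=\gamma$, we get
\[
rV'-\alpha V\ge\gamma^{q'}Z-\alpha\cE=\alpha\big((C_0L)^{q'}Z-\cE\big).
\]
Take $W=V/\alpha$.

(ii) Put $\beta_0=\beta$. For $0\le j\le\kappa$, with $k_j=2j+1$, define
\[
z_j(r)=r^{-j-1}\int_0^rs^j\beta_j(s)\dd s,\qquad \beta_{j+1}=\beta_j-k_jz_j.
\]
From $rz_j'=\beta_j-(j+1)z_j$ we obtain $|\beta_{j+1}|^2=|\beta_j|^2-k_j(r|z_j|^2)'$. If $\beta_j\in L^2$, then $r|z_j|^2\to0$ as $r\to0$, by the Cauchy--Schwarz inequality. By induction all the $\beta_j$ lie in $L^2$, and $\cE_j(r)=\int_0^r|\beta_j|^2\dd s$ satisfies
\begin{equation}\label{eq:cascade}
\cE_j-\cE_{j+1}=k_jr|z_j|^2=\frac r{k_j}|\beta_j-\beta_{j+1}|^2.
\end{equation}

The linear map $\beta_j\mapsto\beta_{j+1}$ is thus a contraction of $L^2(0,r)$. It multiplies $s^i$ by $(i-j)/(i+j+1)$. So $\beta\mapsto\beta_{\kappa+1}$ is a contraction that vanishes on $\cP$, and
\begin{equation}\label{eq:dist}
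\cE_{\kappa+1}(r)\le\operatorname{dist}_{L^2(0,r)}(\beta,\cP)^2=\cE(r)-[\beta]_r^2.
\end{equation}

Let $\theta_j=(k_j-\alpha)/(k_j+\alpha)\in(0,1)$ and $W_j=\theta_j\cE_j+\cE_{j+1}$. We combine \eqref{eq:cascade} with the inequality $|v-w|^2\le(1+\theta^{-1})(\theta|v|^2+|w|^2)$ to find
\[
rW_j'\ge\frac{k_j\theta_j}{1+\theta_j}(\cE_j-\cE_{j+1})=\frac{k_j-\alpha}2(\cE_j-\cE_{j+1}).
\]
Subtracting $\alpha W_j$ gives
\[
rW_j'-\alpha W_j\ge\frac{k_j+\alpha}2\big(\theta_j^2\cE_j-\cE_{j+1}\big).
\]
Set $\Pi_j=\prod_{i<j}\theta_i^2$. By \eqref{eq:root}, $\Pi_{\kappa+1}=1-L^{-2}$. For
\[
V=\sum_{j=0}^\kappa\frac{2W_j}{(k_j+\alpha)\Pi_{j+1}}
\]
the right-hand sides telescope, and \eqref{eq:dist} yields
\[
rV'-\alpha V\ge\cE-\frac{\cE_{\kappa+1}}{1-L^{-2}}\ge\frac{L^2[\beta]_r^2-\cE}{L^2-1}.
\]
Take $W=(L^2-1)V$. It is comparable to $\cE$, since $0\le\cE_j\le\cE_0=\cE$ and $\theta_0>0$.
\end{proof}

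\begin{proof}[Proof of Theorem~\ref{thm:value}: the value of $\alpha_*$]
If $\beta\in\cR_1$, equality holds in H\"older's inequality on $(0,1)$. Then $|\beta|^{q'}$ is a multiple of $|\pi|^q$ for some $\pi\in\cP$, so $\beta$ is bounded. This gives (iii). Continuity from the right gives $\alpha_*\to1$ as $L\to1$.

For $\beta\in\cR_L$, inequality \eqref{eq:mono} says that $r^{-\alpha}W$ is non-decreasing, so $\cE(r)=O(r^\alpha)$. Hence $\alpha_*\ge a_0(C_0L)$, and for $q=2$ the number $\alpha_*$ is at least the root of \eqref{eq:root}.

For the upper bounds, take $\beta(s)=s^{(\alpha-1)/q'}\mathbf e_1$, where $\mathbf e_1$ is the first basis vector. Then $\cE(r)=r^\alpha/\alpha$, so $\beta\in\cR_L$ implies $\alpha_*\le\alpha$. Testing against constants gives $[\beta]_r\ge r^{\alpha/q'}/\gamma_\alpha$. Thus $\beta\in\cR_L$ for $\alpha=a_0(L)$. We have shown that
\[
(qC_0L)^{-q'}\le a_0(C_0L)\le\alpha_*\le a_0(L)\le L^{-q'},
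\]
which also proves (ii).

For $q=2$ we use M\"untz's formula (see \cite[Section 4.2]{BE}): for $\nu>-1/2$,
\[
\operatorname{dist}_{L^2(0,1)}\big(s^\nu,\operatorname{span}\{1,\dots,s^\kappa\}\big)=\|s^\nu\|_{L^2(0,1)}\prod_{j=0}^\kappa\frac{|\nu-j|}{\nu+j+1}.
\]
With $\nu=(\alpha-1)/2$ and $\alpha$ the root of \eqref{eq:root}, it gives $\|\beta\|_r=L[\beta]_r$ for all $r$. This proves (i).
\end{proof}

We record that, in the three cases of Theorem~\ref{thm:value},
\begin{equation}\label{eq:power}
s^{(\alpha_*-1)/q'}\mathbf e_1\in\cR_L.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:decay}(ii)]
Here $\alpha_*<1$, so $L>1$ and \eqref{eq:mono} holds with $\alpha=\alpha_*$. By convexity and \eqref{eq:RH},
\[
\cE-L^{q'}[\beta]_r^{q'}\le q'\cE^{1/q}\big(\|\beta\|_r-L[\beta]_r\big)\le C\big(r^{1/q}\cE+r^{a/q'}\cE^{1/q}\big).
\]
So $\phi=r^{-\alpha}W$ satisfies $r\phi'\ge-Cr^\nu(1+\phi)$, where $\nu=\min\{1/q,(a-\alpha)/q'\}>0$. Integration gives $\log(1+\phi(r))\le\log(1+\phi(r_0))+C/\nu$. Hence $\phi$ is bounded, which is \eqref{eq:decay}.
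\end{proof}

\subsection{The H\"older Estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and of the admissibility statement in Theorem~\ref{thm:value}]
In all the cases to be treated, $\alpha$ satisfies (i) or (ii) of Proposition~\ref{prop:decay} with $a=\alpha_p$.

\smallskip
\noindent{\bf Decay of the control cost.} Let $(t,x)\in K$, and let $\beta$ be given by Lemma~\ref{lem:dpp}(i). Decrease $r_0$ so that $r_0\le\min\{r_1,r_2\}$. Apply Proposition~\ref{prop:two} to controls on $(0,r)$ with the same endpoint as $\beta$ and nearly minimal norm. Together with \eqref{eq:char}, this gives
\[
\Lambda^{-q'}\|\beta\|_r^{q'}\le\lambda^{-q'}\big(d_r(\beta)+Cr^{\alpha_p/q'}\big)^{q'}+q'Mr.
\]
Hence $\|\beta\|_r\le Ld_r(\beta)+Cr^{\alpha_p/q'}$. By Lemma~\ref{lem:control}(iii), $\beta$ satisfies \eqref{eq:RH} with $a=\alpha_p$. So \eqref{eq:decay} holds, uniformly in $(t,x)\in K$.

\smallskip
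\noindent{\bf Comparison of two points.} Let $(s,y),(t,x)\in K$ be distinct, with $s\le t$. Put
\[
w=y-\Phi_{s,t}(x),\qquad r=\max\Big\{t-s,\ \max_j|P_jw|^{1/(\gamma_\alpha+j)}\Big\}.
\]
Then $r^\alpha\le\omega_\alpha(t-s,w)$. As $|u|\le M$, we may assume that $r$ is smaller than any fixed constant. Write $x'\approx x''$ if $|\Sigma_r^{-1}(x'-x'')|\le Cr^{\alpha/q'}$. By the choice of $r$, we have $y\approx\Phi_{s,t}(x)$.

Let $T=t-2r$. Both $t-T$ and $s-T$ lie in $[r,2r]$, so the corresponding dilations are comparable to $\Sigma_r$. Let $x^1$ and $y^1$ be the positions at time $T$ of the trajectories given by Lemma~\ref{lem:dpp}(i) for $(t,x)$ and $(s,y)$. Lemma~\ref{lem:control}(i), with zero reference control, and \eqref{eq:decay} give
\[
x^1\approx\Phi_{T,t}(x)\approx\Phi_{T,s}(y)\approx y^1.
\]
By Lemma~\ref{lem:control}(ii), a control of norm at most $Cr^{\alpha/q'}$ leads from $(s,y)$ to $(T,x^1)$. Proposition~\ref{prop:two} and \eqref{eq:char} now yield
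\[
u(s,y)\le u(T,x^1)+Cr^\alpha\le u(t,x)+2Mr+Cr^\alpha.
\]
Joining $(t,x)$ to $(T,y^1)$ in the same way gives $u(t,x)\le u(s,y)+Cr^\alpha$. This proves \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\alpha_p<1$, and $\alpha_*\to1$ as $L\to1$. Cover $K$ by finitely many balls on which $\sup h/\inf h$ is so close to $1$ that $\alpha_*>\alpha_p$. Theorem~\ref{thm:main}(i), applied in these balls, gives \eqref{eq:holder} for nearby points. For the other pairs of points, the modulus in \eqref{eq:holder} is bounded below.
\end{proof}

\section{Optimality}\label{sec:opt}

Our examples are value functions. Fix $T>0$. Given $h$ with values in $[\lambda,\Lambda]$, and $f,g\ge0$, define for $t>-T$
\begin{equation}\label{eq:value}
u(t,x)=\inf_\beta\Big\{g(\eta^\beta(t+T))+\int_0^{t+T}\Big(\frac{|\beta(s)|^{q'}}{q'h(t-s,\eta^\beta(s))^{q'}}+f(t-s,\eta^\beta(s))\Big)\dd s\Big\}.
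\end{equation}
If $h,f,g$ are bounded and Lipschitz, the dynamic programming principle \cite[Chapter III]{BCD} shows that $u$ is a continuous viscosity solution of \eqref{eq:HJ} with $H=h^q|P_0\xi|^q/q$. The unbounded control set causes no difficulty, because nearly optimal controls are bounded in $L^{q'}$ and so have equicontinuous trajectories. The zero control shows that $0\le u\le\sup g+\int\sup_xf\dd t$.

In Sections~\ref{sec:exp} and \ref{sec:thr}, $B$ is linear and the base point is $(0,0)$, unless stated otherwise. We take $\U$ to be a bounded neighbourhood of the origin in $\{|t|<T\}$. By Lemma~\ref{lem:control} and linearity, we may fix $T\le1/e$ so that, for all controls and all $r\le T$,
\begin{equation}\label{eq:lin}
C^{-1}d_r(\beta)\le|\Sigma_r^{-1}\eta^\beta(r)|\le Cd_r(\beta),\qquad [\beta]_r\le d_r(\beta)+Cr\|\beta\|_r.
\end{equation}

\subsection{The Exponent}\label{sec:exp}

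\begin{lemma}\label{lem:curve}
Let $\beta$ be a control on $(0,T)$. Let $F\ge0$ be lower semicontinuous, with $F\in L^p(\U)$ and $\int_{-T}^T\sup_xF\dd t<\infty$. Assume that
\begin{equation}\label{eq:penalty}
\int_0^rF(-s,\eta^{\tilde\beta}(s))\dd s>\frac{\|\beta\|_r^{q'}-L^{q'}d_r(\beta)^{q'}}{q'\Lambda^{q'}}
\qquad\text{whenever }0<r\le T\text{ and }\|\tilde\beta\|_r\le\|\beta\|_r.
\end{equation}
If $\alpha$ is admissible, then $\liminf_{r\to0}r^{-\alpha/q'}d_r(\beta)<\infty$.
\end{lemma}

\begin{proof}
Let $\Gamma=\{(-s,\eta^\beta(s)):0\le s\le T\}$. Set $(h,f)=(\Lambda,0)$ on $\Gamma$ and $(h,f)=(\lambda,F)$ off $\Gamma$. Let $g$ vanish at $\eta^\beta(T)$ and equal a constant $g_0>\|\beta\|_T^{q'}/(q'\Lambda^{q'})$ elsewhere. Define $u$ by \eqref{eq:value}.

The functions $h^{-q'},f,g$ are lower semicontinuous. So they are increasing limits of bounded Lipschitz functions $h_n^{-q'},f_n,g_n$, with $\lambda\le h_n\le\Lambda$ and $f_n,g_n\ge0$. The corresponding cost functionals increase to the one in \eqref{eq:value}, and their sublevel sets are nested and weakly compact. Hence the infimum defining $u$ is attained, and the value functions $u_n$ increase to $u$. The $u_n$ all belong to one class $\cS_p(\U,M)$. If $\alpha$ is admissible, $u$ therefore satisfies \eqref{eq:holder} near the origin.

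Let $\tilde\beta$ be optimal for $u(0,0)$, and consider the contact set
\[
\mathcal C=\{r\in(0,T]:\ \eta^{\tilde\beta}(r)=\eta^\beta(r)\}.
\]
It is closed in $(0,T]$, and it contains $T$ by the choice of $g_0$. Suppose that it has a least element $r$. The cost of $\tilde\beta$ on $(0,r)$ is then
\[
\frac{\|\tilde\beta\|_r^{q'}}{q'\lambda^{q'}}+\int_0^rF(-s,\eta^{\tilde\beta}(s))\dd s>\frac{\|\beta\|_r^{q'}}{q'\Lambda^{q'}}.
\]
The inequality is clear if $\|\tilde\beta\|_r>\|\beta\|_r$. Otherwise it follows from \eqref{eq:penalty} and $\|\tilde\beta\|_r\ge d_r(\beta)$. Replacing $\tilde\beta$ by $\beta$ on $(0,r)$ would lower the cost, which is impossible. So $\mathcal C$ accumulates at $0$.

For $r\in\mathcal C$, write $d_r(\beta)=Xr^{\alpha/q'}$. By \eqref{eq:lin}, $|P_j\eta^\beta(r)|\le CXr^{\gamma_\alpha+j}$. Optimality of $\tilde\beta$ and \eqref{eq:holder} give
\[
\frac{X^{q'}r^\alpha}{q'\Lambda^{q'}}\le u(0,0)-u(-r,\eta^\beta(r))\le Cr^\alpha\Big(1+\sum_jX^{\alpha/(\gamma_\alpha+j)}\Big).
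\]
Since $\alpha/\gamma_\alpha\le1<q'$, it follows that $X\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and end of the proof of Theorem~\ref{thm:value}]
In each case we find $\beta$ and $F$ as in Lemma~\ref{lem:curve} with $r^{-\alpha/q'}d_r(\beta)\to\infty$.

\smallskip
\noindent{\bf The case $\alpha>\alpha_*$.} Choose $a\in(\alpha_*,\alpha)$. Lemma~\ref{lem:dich} provides $\beta\in\cR_L$ with $\|\beta\|_r\ge cr^{a/q'}$. By \eqref{eq:lin},
\[
\|\beta\|_r\le Ld_r(\beta)+Cr\|\beta\|_r.
\]
So $d_r(\beta)\ge c'r^{a/q'}$ for small $r$, and the right-hand side of \eqref{eq:penalty} is at most $Cr$. Take $F$ to be a large constant.

\smallskip
\noindent{\bf The cases $\alpha>\alpha_p$ and $\alpha=\alpha_p=\alpha_*$.} In the second case we assume \eqref{eq:power}. Choose parameters as follows:
\[
\begin{cases}
a\in(\alpha_p,\alpha),\quad \e=0,\quad \iota=0&\text{if }\alpha>\alpha_p,\\
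a=\alpha,\quad \e>0\text{ small},\quad \iota=1&\text{if }\alpha=\alpha_p=\alpha_*.
\end{cases}
\]
Let $\ell(s)=\log(1/s)$, $\beta^0(s)=s^{(a-1)/q'}\mathbf e_1$ and $\beta=\ell^\e\beta^0$. For $s\le r$, concavity gives $0\le\ell(s)^\e-\ell(r)^\e\le\e\,\ell(r)^{\e-1}\log(r/s)$. Hence
\begin{equation}\label{eq:slow}
\|\beta-\ell(r)^\e\beta^0\|_r\le Cr^{a/q'}\ell(r)^{\e-1}.
\end{equation}
In particular $\|\beta\|_r\le Cr^{a/q'}\ell(r)^\e$. Testing against constants gives $[\beta]_r\ge r^{a/q'}\ell(r)^\e$. By \eqref{eq:lin}, $r^{-\alpha/q'}d_r(\beta)\to\infty$.

The right-hand side of \eqref{eq:penalty} is at most $Cr^a\ell(r)^{q'\e-\iota}$. For $\iota=0$ this is immediate. For $\iota=1$, we combine \eqref{eq:power}, \eqref{eq:slow} and \eqref{eq:lin} to get $\|\beta\|_r-Ld_r(\beta)\le Cr^{a/q'}\ell(r)^{\e-1}$, and the bound follows by convexity. Define
\[
F(-s,x)=C_1s^{a-1}\ell(s)^{q'\e-\iota}\qquad\text{if }0<s<T\text{ and }|\Sigma_s^{-1}x|<C_2s^{a/q'}\ell(s)^\e,
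\]
and $F=0$ elsewhere. If $C_2$ is large and $\|\tilde\beta\|_r\le\|\beta\|_r$, then by \eqref{eq:lin} the trajectory of $\tilde\beta$ lies in this region for $r/2<s<r$. So \eqref{eq:penalty} holds when $C_1$ is large.

Since $a>0$, the function $\sup_xF$ is integrable in time. For $p<\infty$, the identity $\det\Sigma_s=s^{p_c-1}$ gives
\[
\|F\|_{L^p}^p\le C\int_0^Ts^{(a-\alpha_p)(p+N/q')}\,\ell(s)^{(q'\e-\iota)p+N\e}\,\frac{\mathrm ds}s.
\]
This is finite in the first case because $a>\alpha_p$. It is finite in the second case because $p>1$ and $\e$ is small. If $p=\infty$, we are in the second case with $a=1$, and $F$ is bounded.
\end{proof}

\subsection{The Integrability Threshold}\label{sec:thr}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By \eqref{eq:lin} there is $C_2$ such that $\|\beta\|_T^{q'}\le q'\lambda^{q'}$ implies $|\Sigma_s^{-1}\eta^\beta(s)|\le C_2$ for all $s\le T$. Let $\chi:\R^N\to[0,1]$ be Lipschitz, compactly supported and equal to $1$ on $\{|x|\le C_2\}$. For $n>1/T$, choose a Lipschitz function $\phi_n$ with compact support in $(0,1/n)$, such that $0\le\phi_n(s)\le1/(ns)$ and $\int\phi_n\dd s=1$.

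Let $u_n$ be given by \eqref{eq:value} with $h=\lambda$, $g=0$ and $f_n(-s,x)=\phi_n(s)\chi(\Sigma_s^{-1}x)$. Then $0\le u_n\le1$, and
\[
\|f_n\|_{L^{p_c}}^{p_c}\le C\int\phi_n^{p_c}s^{p_c-1}\dd s\le Cn^{1-p_c}\to0.
\]
So $u_n\in\cS_p(\U,1)$ for large $n$. Clearly $u_n(-1/n,0)=0$. A trajectory from the origin either has control cost at least $1$, or stays where $\chi=1$ and pays $\int\phi_n\dd s=1$. Hence $u_n(0,0)=1$.
\end{proof}

\begin{remark}[The chain structure is needed]\label{rem:chain}
The following example is in the spirit of \cite{AL}. Let $x=(x_0,x_1,x_2)$, with $x_0$ the controlled variable, and let $B=(0,x_0,x_1+k(x_0))$. Here $k$ is smooth, convex and Lipschitz, with $k(x_0)=x_0^2$ on $[-1,1]$. The pair $(D_xB,P_0)$ satisfies the Kalman condition everywhere.

The function $\psi=x_2-tx_1+t^3/12$ does not depend on $x_0$. By convexity of $k$,
\[
\partial_t\psi+\langle B,\nabla_x\psi\rangle=k(x_0)-tx_0+t^2/4\ge0\qquad\text{for }|t|\le2.
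\]
So $\psi$ cannot increase along backward trajectories. It vanishes on the curve $(t/2,t^2/4,t^3/6)$, which is a trajectory with control of size $1/2$. Use \eqref{eq:value} with $h=\lambda$, $f=0$ and $g_n=\min\{1,n\,\psi(-T,\cdot)_-\}$. For small $T$ we get $u_n(0,0)\le1/2$, whereas $u_n(0,(0,0,-1/n))=1$. Thus there is no uniform modulus of continuity.
\end{remark}

\subsection{Powers Are Not Always Extremal}

The idea is that a polynomial can be very small on a lacunary set while it is large in the gaps. A lacunary control is therefore detected by $\cP$ more efficiently than a power.

\begin{proof}[Proof of Proposition~\ref{prop:lac}]
\noindent{\bf Powers.} Let $\gamma=\gamma_\alpha$ and $\beta=\gamma s^{\gamma-1}v$, with $|v|=1$. To bound $[\beta]_1$ it suffices to consider scalar polynomials $\pi$ of degree at most $\kappa$, with $\max_{[0,1]}|\pi|=1$ and $1-\vartheta:=\int_0^1\pi\,\gamma s^{\gamma-1}\dd s>0$. Then $\vartheta\ge\gamma\|1-\pi\|_{L^1(0,1)}$.

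For polynomials $P$ of degree at most $\kappa$ on $[0,1]$, the Markov and Nikolskii inequalities \cite{BE} state that $\|P'\|_{L^\infty}\le2\kappa^2\|P\|_{L^\infty}$ and $\|P\|_{L^\infty}\le(\kappa+1)^2\|P\|_{L^1}$. Applied to $1-\pi$, they give $|\pi'|\le D\vartheta$, where $D=2(\kappa+1)^4/\gamma$. So $|\pi|\ge1-\vartheta$ on an interval of length $1/D$, and therefore $[\beta]_1^q\le D$. Since $\|\beta\|_1^q=\gamma^q\alpha^{1-q}$,
\begin{equation}\label{eq:Psi}
\beta\in\cR_L\quad\Longrightarrow\quad L^q\ge\Psi_q(\alpha):=\frac{\gamma_\alpha^{q+1}\alpha^{1-q}}{2(\kappa+1)^4}.
\end{equation}
Differentiation shows that $\Psi_q$ is decreasing on $(0,1/2)$. Moreover,
\[
\lim_{q\to\infty}\Psi_q(\alpha)=\frac{\alpha^2e^{1/\alpha-1}}{2(\kappa+1)^4}.
\]

\smallskip
\noindent{\bf A polynomial adapted to a lacunary set.} Let $R=32$ and $C_1=R^6e^{3R^4}$. Fix $n$ so large that $\delta:=(n+2)R^{-n}$ satisfies $2e\,16^{n+1}C_1\delta<1$, and put $\kappa=2^{n+1}-1$. Define
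\[
G_k=\big[(1-R^{-3})R^{-k},R^{-k}\big],\qquad G=\bigcup_{k\ge0}G_k,\qquad \varpi(s)=\prod_{k=0}^{n-1}(1-R^ks)^{2^{n-k}}\ge0.
\]
On $G_k$ with $k<n$, the quantity $|1-R^js|$ is at most $1$ for $j<k$, at most $R^{-3}$ for $j=k$, and at most $R^{j-k}$ for $j>k$. As $\sum_{i\ge1}i2^{-i}=2$, this gives $\varpi\le R^{-2^{n-k}}\le R^{k-n}$ on $G_k$. Also $\varpi\le1$ on $[0,R^{-n}]$. Hence
\begin{equation}\label{eq:small}
\int_G(\varpi+R^{-n})\dd s\le\delta.
\end{equation}
For $a>0$ let $P(s)=s(\varpi(s)+R^{-n})/(a\delta)$, a polynomial of degree $\kappa$. The substitution $s=a\delta\tau$ and dominated convergence show that $(a\delta)^{-1}\int_0^1e^{-P}\dd s\to(1+R^{-n})^{-1}$ as $a\to0$. Fix $a<1/2$ with $\int_0^1e^{-P}\dd s\le a\delta$.

\smallskip
\noindent{\bf The lacunary control.} Now let $\gamma=\gamma_a=a+(1-a)/q$ and $\beta=s^{\gamma-1}\one_G\,\mathbf e_1$. By self-similarity, $\|\beta\|_r^{q'}$ is comparable to $r^a$, and $\|\beta\|_r/[\beta]_r$ is unchanged when $r$ is divided by $R$. So it is enough to bound this ratio for $r\in[1/R,1]$. For such $r$ and $0<b\le1$,
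\[
m(b):=\int_{G\cap(0,r)}s^{b-1}\dd s\ge\sum_{k\ge1}R^{-3-kb}\ge\frac{R^{-4}}b.
\]
The probability measure $\mu=m(a)^{-1}s^{a-1}\one_{G\cap(0,r)}\dd s$ gives mass $R^{-ka}$ to $(0,rR^{-k})$. Therefore
\[
\int\log\frac1s\dd\mu\le\log R+\log R\sum_{k\ge0}R^{-ka}\le2\log R+\frac1a.
\]
We have $\|\beta\|_r^q=m(a)^{q-1}$ and $m(\gamma)=m(a)\int s^{(1-a)/q}\dd\mu$. Jensen's inequality gives
\[
\frac{\|\beta\|_r^q}{m(\gamma)^q}\le\frac{R^2e^{1/a}}{m(a)}\le R^6ae^{1/a}.
\]

Test $\beta$ against $\pi=(1-P/q)\mathbf e_1\in\cP$. Let $q$ be so large that $q\ge\max_{[0,1]}P$, $q>2R^4$, $\gamma\le2a$ and $(1-2R^4/q)^q\ge e^{-3R^4}$. Then $\int_0^r|\pi|^q\dd s\le\int_0^1e^{-P}\dd s\le a\delta$. By \eqref{eq:small}, $\int_0^rP|\beta|\dd s\le1/a\le2R^4m(\gamma)$. It follows that
\[
[\beta]_r^q\ge\frac{e^{-3R^4}m(\gamma)^q}{a\delta}.
\]
So $\beta\in\cR_L$ for $L^q:=C_1\delta a^2e^{1/a}$. In particular $L\ge1$, and $\alpha_*\le a$ for this $L$.

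By the choice of $n$, we have $L^q<\Psi_q(a)$ once $q$ is large. Since $\Psi_q$ is continuous and decreasing on $(0,1/2)$, there is $a'>a$ with $L^q<\Psi_q$ on $(0,a']$. By \eqref{eq:Psi}, no power with $\alpha\le a'$ belongs to $\cR_L$.
\end{proof}

\end{document}
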